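\documentclass[graybox]{svmult}

\usepackage{type1cm}
\usepackage{newtxtext}
\usepackage{newtxmath}

\newcommand{\FP}{\operatorname{FP}}
\newcommand{\Sp}{\operatorname{S}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title*{The Benedetto--Fickus theorem for higher-order frame potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{The Benedetto--Fickus theorem says that every local minimizer of the frame potential is global.
Raising the inner products to the power $2t$ gives the $t$th frame potential, which is routinely minimized in numerical searches for projective $t$-designs.
We extend the theorem to $t=2$, over both $\mathbb{R}$ and $\mathbb{C}$: given at least $Cd^6$ vectors in dimension $d$, every second-order critical point is an exact $2$-design.
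In this regime, gradient flow reaches a $2$-design from almost every initialization, and the space of $2$-designs is highly connected.
For every $t$, we prove a version at positive resolution: given polynomially many vectors, every second-order critical point is close to an exact $t$-design, and gradient flow finds one after a small random perturbation.}

\section{Introduction}
\label{sec.intro}

A unit norm tight frame is a finite sequence of unit vectors with the same second moments as the sphere.
Many applications call for higher moments to agree as well.
Fix $\mathbb{F}\in\{\mathbb{R},\mathbb{C}\}$ and $d\geq2$, let $N\in\{d,2d\}$ be the real dimension of $\mathbb{F}^d$, and let $\sigma$ be the uniform probability measure on its unit sphere.
Write $\Sp(d,n)$ for the set of matrices $Z=[z_1\cdots z_n]\in\mathbb{F}^{d\times n}$ with unit norm columns.
Call a function $f$ on $\mathbb{F}^d$ \textbf{invariant} if $f(\omega z)=f(z)$ for every unimodular $\omega\in\mathbb{F}$.
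Then $Z\in\Sp(d,n)$ is a \textbf{(projective) $t$-design} if
\[
\frac1n\sum_{j=1}^nf(z_j)=\int f\,d\sigma
\]
for every invariant homogeneous polynomial $f$ of degree $2t$ in the $N$ real coordinates.
The number of independent constraints is
\[
M:=\binom{d+2t-1}{2t}-1\quad\text{if }\mathbb{F}=\mathbb{R},
\qquad
M:=\binom{d+t-1}{t}^2-1\quad\text{if }\mathbb{F}=\mathbb{C}.
\]

The $1$-designs are the unit norm tight frames.
Complex $2$-designs serve as optimal measurements in linear quantum state tomography~\cite{Scott:06}, and they include SIC-POVMs~\cite{RenesBSC:04} and complete sets of mutually unbiased bases~\cite{KlappeneckerR:05}.
A real $t$-design and its negative together form a spherical $(2t+1)$-design in the sense of~\cite{DelsarteGS:77}.
All of these objects are detected by the \textbf{$t$th frame potential}
\[
\FP_t\colon\Sp(d,n)\to\mathbb{R},
\qquad
\FP_t(Z):=\sum_{i=1}^n\sum_{j=1}^n|\langle z_i,z_j\rangle|^{2t}.
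\]

\begin{proposition}[Welch bound~\cite{Welch:74,Waldron:18}]
\label{prop.welch}
Put $w:=\int|\langle z,e_1\rangle|^{2t}\,d\sigma(z)$.
Then $\FP_t(Z)\geq n^2w$ for every $Z\in\Sp(d,n)$, and equality holds if and only if $Z$ is a $t$-design.
\end{proposition}

We recall the proof in the next section.
The bound suggests building designs by local optimization, and the case $t=1$ comes with a guarantee.

\begin{proposition}[Benedetto--Fickus theorem~\cite{BenedettoF:03}]
For all $d$ and $n$, every local minimizer of $\FP_1$ is a global minimizer.
\end{proposition}

Mixon, Needham, Shonkwiler and Villar~\cite{MixonNSV:21} gave three proofs of this result, by way of Lagrange multipliers, eigensteps, and geometric invariant theory, and Needham and Shonkwiler~\cite{NeedhamS:22} extended it to fusion frames.
These arguments rely on the spectral theory of $ZZ^*$ or on the fact that $Z\mapsto ZZ^*$ is a moment map, and so they are specific to $t=1$.
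For $t\geq2$, designs exist once $n$ is large~\cite{SeymourZ:84,BondarenkoRV:13}, and Kane~\cite{Kane:15} showed that $n>M(M-1)$ suffices.
In practice, they are found by minimizing $\FP_t$ or a close relative~\cite{RenesBSC:04,HughesW:21}.
The closest guarantee we know of is due to Sloan and Womersley~\cite{SloanW:09}: a critical point of the analogous potential for spherical designs is a design, \textit{provided} its points form a sufficiently fine net in the sphere.
To our knowledge, no theorem rules out spurious local minimizers of $\FP_t$ for $t\geq2$ in general dimension without such a hypothesis on the configuration.

Our main result does this for $t=2$.
View $\Sp(d,n)$ as a Riemannian product of spheres.
The \textbf{index} of a critical point is the number of negative eigenvalues of its Riemannian Hessian, and a \textbf{second-order critical point} is a critical point of index zero.
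Every local minimizer is such a point.

\begin{theorem}
\label{thm.main}
Take $t=2$ and $n\geq100N(N+2)M$.
Then the second-order critical points of $\FP_2\colon\Sp(d,n)\to\mathbb{R}$ are precisely the $2$-designs.
In particular, $\FP_2$ has no spurious local minimizers.
Over $\mathbb{C}$, it suffices that $n\geq100\,d^3(d+1)^3$.
\end{theorem}

For general $t$, we show that a spurious local minimizer, if one exists, can only be a very narrow trap.

\begin{theorem}
\label{thm.all t}
Take any $t\geq1$ and $n\geq(60tN)^{8t}$.
For every second-order critical point $Z$ of $\FP_t\colon\Sp(d,n)\to\mathbb{R}$, there is a $t$-design $Y\in\Sp(d,n)$ such that
\[
\max_j\|y_j-z_j\|\leq40\sqrt{tN(N+\log n)}\cdot n^{-1/(16t)}.
\]
\end{theorem}

Two limitations should be stated plainly.
First, we do not prove the exact statement for $t\geq3$; the end of Section~\ref{sec.flow} explains what obstructs our method.
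Second, the threshold in Theorem~\ref{thm.main} has order $d^6$, while the number of variables overtakes the number of constraints at order $d^3$, and we do not know the true order.

The main idea is to regard the error in the moments of $Z$ as a polynomial on the sphere.
At a second-order critical point, the Hessians of this polynomial at the $n$ columns have nonpositive total trace, but at most $M$ negative eigenvalues between them.
They must therefore be nearly zero at most columns.
When $t=2$, the squared norm of the ambient Hessian is again a quartic, so its sum over the columns is governed by the very moments that $Z$ nearly matches.
This forces the error to vanish.

Several ingredients have precedents.
Comparing a count of negative eigenvalues with a count of constraints is in the spirit of the analysis of the Burer--Monteiro method in~\cite{BoumalVB:16}.
Laplacians of the potential generated by a minimizer were used to study $p$-frame energies in~\cite{BilykGMPV:21}.
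Perturbing a frame at random before running a flow was introduced for the Paulsen problem in~\cite{KwokLLR:18}, and trapping a trajectory with a local gradient inequality is standard; see for example~\cite{OymakS:19}.

Section~\ref{sec.inertia} develops the eigenvalue count for all $t$.
Section~\ref{sec.curvature} proves Theorem~\ref{thm.main} in a stronger form that bounds the index of every saddle.
Section~\ref{sec.morse} draws consequences for gradient flow and for the topology of the space of $2$-designs.
Section~\ref{sec.flow} proves Theorem~\ref{thm.all t}.

\section{Moment tensors and inertia}
\label{sec.inertia}

The potential of a random configuration exceeds the Welch bound by $(1-w)n$ on average.
This section shows that at a second-order critical point, the excess is bounded independently of $n$.

\begin{theorem}
\label{thm.excess}
For all $t$ and $n$, every second-order critical point $Z$ of $\FP_t$ satisfies
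\[
\FP_t(Z)\leq n^2w+\frac{tM}{N}.
\]
\end{theorem}

Identify $\mathbb{F}^d$ with $\mathbb{R}^N$ using the inner product $\operatorname{Re}\langle\cdot,\cdot\rangle$.
Let $\mathcal{V}$ be the space of symmetric tensors of order $2t$ on $\mathbb{R}^N$, with the Frobenius inner product and norm.
We identify $f\in\mathcal{V}$ with the polynomial $f(z):=\langle f,z^{\otimes2t}\rangle$, and also with the restriction of this polynomial to the unit sphere.
The operators $\grad$, $\Hess$ and $\Delta=\tr\Hess$ are always Riemannian.
Let $\mathcal{W}\subseteq\mathcal{V}$ be the subspace of invariant polynomials of mean zero, so that $\dim\mathcal{W}=M$.

Let $m(z)$ be the average of $(\omega z)^{\otimes2t}$ over unimodular $\omega\in\mathbb{F}$, and put $T:=\int z^{\otimes2t}\,d\sigma(z)$.
The \textbf{residual} of $Z\in\Sp(d,n)$ is
\[
R=R(Z):=\sum_{j=1}^n\big(m(z_j)-T\big)\in\mathcal{W}.
\]
Every invariant $f\in\mathcal{V}$ satisfies $\langle f,m(z)\rangle=f(z)$ and $\langle f,T\rangle=\int f\,d\sigma$, and so
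\begin{equation}
\label{eq.quadrature}
\sum_{j=1}^nf(z_j)=n\int f\,d\sigma+\langle f,R\rangle.
\end{equation}
Thus, $Z$ is a $t$-design exactly when $R=0$.
Next, let $c\in(0,1]$ be the average of $(\operatorname{Re}\omega)^{2t}$.
For unit vectors $y$ and $z$, we have $\langle m(y),m(z)\rangle=c|\langle y,z\rangle|^{2t}$, and therefore $\langle m(z),T\rangle=\|T\|^2=cw$.
Expanding the square gives
\begin{equation}
\label{eq.energy}
E(Z):=\|R(Z)\|^2=c\big(\FP_t(Z)-n^2w\big).
\end{equation}
This proves Proposition~\ref{prop.welch}, and it lets us work with $E$ in place of $\FP_t$.

The space $\mathcal{V}$ is the direct sum of the spherical harmonics of degrees $0,2,\ldots,2t$.
The summands are inequivalent irreducible representations of $\operatorname{O}(N)$, and so they are orthogonal in the Frobenius inner product.
Since $-\Delta$ acts in degree $\ell$ as multiplication by $\ell(\ell+N-2)$ and commutes with $\operatorname{O}(N)$, it follows that
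\begin{equation}
\label{eq.gap}
\Delta f\in\mathcal{W}
\qquad\text{and}\qquad
-\langle f,\Delta f\rangle\geq2N\|f\|^2
\qquad\text{for every }f\in\mathcal{W}.
\end{equation}

The residual is itself a function on the sphere, and its derivatives determine those of $E$.
In the following, $R$ is held fixed when it is differentiated as such a function, and $Dm(z)$ is the derivative of $m$ along the sphere.

\begin{lemma}
\label{lem.variations}
The $j$th column of $\grad E(Z)$ is $2\grad R(z_j)$.
For each tangent vector $V=[v_1\cdots v_n]$ at $Z$,
\[
\Hess E(Z)[V,V]=2\bigg\|\sum_{j=1}^nDm(z_j)v_j\bigg\|^2+2\sum_{j=1}^n\Hess R(z_j)[v_j,v_j].
\]
\end{lemma}

\begin{proof}
Move each $z_j$ along the geodesic $z_j(s)$ with initial velocity $v_j$, and let $R_s$ be the resulting residual.
At $s=0$, we have $E'=2\langle R,R_s'\rangle$ and $E''=2\|R_s'\|^2+2\langle R,R_s''\rangle$.
By~\eqref{eq.quadrature}, $\langle R,R_s\rangle=\sum_jR(z_j(s))$, and differentiating this identity gives both claims.
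\smartqed
\end{proof}

\begin{lemma}
\label{lem.inertia}
Let $Z$ be a critical point of $E$ with index $\iota$.
\begin{itemize}
\item[(a)]
$\sum_j\tr\Hess R(z_j)\leq-2N\|R\|^2$.
\item[(b)]
The forms $\Hess R(z_1),\ldots,\Hess R(z_n)$ have at most $M+\iota$ negative eigenvalues in total.
\end{itemize}
\end{lemma}

\begin{proof}
(a)
By~\eqref{eq.quadrature}, $\sum_j\Delta R(z_j)=\langle\Delta R,R\rangle$.
Now apply~\eqref{eq.gap}.

(b)
Suppose there are $q$ negative eigenvalues.
Then $\sum_j\Hess R(z_j)[v_j,v_j]$ is negative definite on a $q$-dimensional space of tangent vectors $V$.
The linear map $V\mapsto\sum_jDm(z_j)v_j$ takes values in $\mathcal{W}$, and so it vanishes on a subspace of dimension at least $q-M$.
Lemma~\ref{lem.variations} shows that $\Hess E(Z)$ is negative definite on this subspace, whence $q-M\leq\iota$.
\smartqed
\end{proof}

These two facts already suffice for the theorem.

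\begin{proof}[of Theorem~\ref{thm.excess}]
We claim that $\|Dm(z)v\|^2\leq2tc\|v\|^2$ for each tangent vector $v$ at $z$.
Since $m$ is invariant, the component of $v$ in $\mathbb{F}z$ contributes nothing, and so we may assume that $\langle z,v\rangle=0$ and $\|v\|=1$.
Along $z(s):=z\cos s+v\sin s$, it holds that $\langle m(z(s)),m(z(s'))\rangle=c\cos^{2t}(s-s')$.
The mixed derivative at $s=s'=0$ is $2tc$, which proves the claim.

Now apply Lemma~\ref{lem.variations} to tangent vectors with a single nonzero column.
Since $\Hess E(Z)$ is positive semidefinite, every eigenvalue of every $\Hess R(z_j)$ is at least $-2tc$.
By Lemma~\ref{lem.inertia},
\[
-2tcM\leq\sum_{j=1}^n\tr\Hess R(z_j)\leq-2N\|R\|^2,
\]
and the result follows from~\eqref{eq.energy}.
\smartqed
\end{proof}

\section{Quadratic forms and curvature}
\label{sec.curvature}

Throughout this section and the next, $t=2$.
We will show that the critical points other than designs are saddles whose index grows linearly with $n$.

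\begin{theorem}
\label{thm.index}
If $Z\in\Sp(d,n)$ is a critical point of $\FP_2$ with index $\iota$, and $Z$ is not a $2$-design, then
\[
n<100N(N+2)(M+\iota).
\]
\end{theorem}

Taking $\iota=0$ gives Theorem~\ref{thm.main}, since every $2$-design is a global minimizer and hence a second-order critical point.
For the last sentence of that theorem, note that over $\mathbb{C}$ we have $N(N+2)=4d(d+1)$ and $M<d^2(d+1)^2/4$.
Since $\FP_2$ attains its minimum, the theorem also shows that $2$-designs exist for all such $n$, just as the argument in~\cite{BenedettoF:03} shows that unit norm tight frames exist.

We start by observing that a small residual gives \textit{relative} accuracy for sums of squares.
For a real symmetric $N\times N$ matrix $A$, the fourth moments of the sphere give
\begin{equation}
\label{eq.fourth moment}
\int(z^\top Az)^2\,d\sigma(z)=\frac{2\|A\|_F^2+(\tr A)^2}{N(N+2)}.
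\end{equation}

\begin{lemma}
\label{lem.sos}
Suppose $\|R(Z)\|\leq n/(25N(N+2))$.
If $q(z)=\sum_k(z^\top A_kz)^2$ is invariant, where each $A_k$ is real and symmetric, then
\[
\frac{49}{50}\,n\int q\,d\sigma\leq\sum_{j=1}^nq(z_j)\leq\frac{51}{50}\,n\int q\,d\sigma.
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz and~\eqref{eq.fourth moment},
\[
|\langle q,R\rangle|
\leq\sum_k|\langle A_k\otimes A_k,R\rangle|
\leq\|R\|\sum_k\|A_k\|_F^2
\leq\|R\|\,\frac{N(N+2)}{2}\int q\,d\sigma.
\]
The right-hand side is at most $\frac{n}{50}\int q\,d\sigma$, and the result follows from~\eqref{eq.quadrature}.
\smartqed
\end{proof}

The next lemma is where we use $t=2$.
It says that a quartic cannot be flat to second order along an approximate $2$-design.
The columns of $Z$ need not be spread out in any metric sense; for instance, they may be heavily repeated.

\begin{lemma}
\label{lem.curvature}
Suppose $\|R(Z)\|\leq n/(25N(N+2))$.
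If $f\in\mathcal{W}$ satisfies $\grad f(z_j)=0$ for every $j$, then $\|\Hess f(z_j)\|_{\mathrm{op}}\leq16\|f\|$ for every $j$, and
\[
\sum_{j=1}^n\|\Hess f(z_j)\|_F^2\geq\frac{7n}{N(N+2)}\|f\|^2.
\]
\end{lemma}

\begin{proof}
For $a,b\in\{1,\ldots,N\}$, let $A_{ab}$ be the symmetric matrix obtained from the tensor $f$ by fixing its first two indices at $a$ and $b$.
Define the symmetric matrices
\[
B(z):=\big(z^\top A_{ab}z\big)_{a,b},
\qquad
S:=\big(\tr A_{ab}\big)_{a,b}.
\]
Then the Euclidean gradient and Hessian of $f$ at $z$ are $4B(z)z$ and $12B(z)$, and the symmetry of $f$ gives $s(z):=\tr B(z)=z^\top Sz$.
Since $\int f\,d\sigma=3\tr S/(N(N+2))$, we have $\tr S=0$.

We first bound $S$.
On the sphere, $\Delta f=12s-4(N+2)f$.
The quartic $\|z\|^2s(z)$ is the symmetrization of $S\otimes I$, and its inner product with $f$ is $\|S\|_F^2$.
Hence $-\langle f,\Delta f\rangle=4(N+2)\|f\|^2-12\|S\|_F^2$, and~\eqref{eq.gap} gives $\|S\|_F^2\leq\frac{N+4}{6}\|f\|^2$.
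Equivalently,
\begin{equation}
\label{eq.partial trace}
\|S\|_F^2\leq\frac{N+4}{N+16}\big(2\|f\|^2+\|S\|_F^2\big).
\end{equation}

Next, let $z$ be any critical point of $f$ on the sphere, and put $u:=f(z)$.
Then $B(z)z=uz$, and $\Hess f(z)$ is the restriction of $12B(z)-4uI$ to $z^\perp$.
Since $\|B(z)\|_{\mathrm{op}}\leq\|f\|$ and $|u|\leq\|f\|$, the operator norm bound follows.
The matrix
\[
H:=3B(z)-u(I+2zz^\top)
\]
annihilates $z$ and agrees with $\frac14\Hess f(z)$ on $z^\perp$.
Taking traces gives
\[
(N+2)u=3s(z)-\tr H,
\qquad
|\tr H|\leq\sqrt{N-1}\,\|H\|_F.
\]
Also, $\|I+2zz^\top\|_F=\sqrt{N+8}$, and $\sqrt{(N-1)(N+8)}\leq1.1(N+2)$ for every $N\geq1$.
Therefore,
\begin{equation}
\label{eq.pointwise}
3\|B(z)\|_F
\leq\|H\|_F+\sqrt{N+8}\,|u|
\leq2.1\,\|H\|_F+\frac{3\sqrt{N+8}}{N+2}\,|s(z)|.
\end{equation}

The point of~\eqref{eq.pointwise} is that $\|B(z)\|_F^2=\sum_{a,b}(z^\top A_{ab}z)^2$ and $s(z)^2$ are both sums of squares of quadratic forms.
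They are invariant because $f$ is.
Put
\[
X^2:=\frac{n\,(2\|f\|^2+\|S\|_F^2)}{N(N+2)},
\qquad X\geq0.
\]
Lemma~\ref{lem.sos}, together with~\eqref{eq.fourth moment} and~\eqref{eq.partial trace}, gives
\[
\sum_{j=1}^n\|B(z_j)\|_F^2\geq\frac{49}{50}X^2,
\qquad
\frac{N+8}{(N+2)^2}\sum_{j=1}^ns(z_j)^2
\leq\frac{51}{50}\cdot\frac{2(N+8)(N+4)}{(N+2)^2(N+16)}\,X^2.
\]
The last fraction decreases with $N$ and equals $\frac5{12}$ at $N=2$.
Let $H_j$ denote the matrix $H$ at $z=z_j$.
Applying Minkowski's inequality to~\eqref{eq.pointwise}, we obtain
\[
2.1\bigg(\sum_{j=1}^n\|H_j\|_F^2\bigg)^{1/2}
\geq3\bigg(\sqrt{\tfrac{49}{50}}-\sqrt{\tfrac{51}{50}\cdot\tfrac5{12}}\bigg)X
\geq X.
\]
Finally, $\|\Hess f(z_j)\|_F^2=16\|H_j\|_F^2$, $X^2\geq2n\|f\|^2/(N(N+2))$, and $32/2.1^2>7$.
\smartqed
\end{proof}

It remains to play this lower bound against the eigenvalue count.

\begin{proof}[of Theorem~\ref{thm.index}]
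Put $K:=M+\iota$, and suppose that $n\geq100N(N+2)K$.
We will show that $R=0$.

Since $Z$ is critical, Lemma~\ref{lem.variations} gives $\grad R(z_j)=0$ for every $j$.
Let $\lambda_1,\lambda_2,\ldots$ list the eigenvalues of all of the forms $\Hess R(z_j)$.
Each satisfies $|\lambda_i|\leq16\|R\|$; indeed, the proof of the operator norm bound in Lemma~\ref{lem.curvature} did not use the hypothesis on the residual.
By Lemma~\ref{lem.inertia}(b), at most $K$ of them are negative, and so
\[
\sum_{i:\,\lambda_i<0}|\lambda_i|\leq16K\|R\|.
\]
Lemma~\ref{lem.inertia}(a) now has two consequences.
First, $2N\|R\|^2\leq16K\|R\|$, which implies
\[
\|R\|\leq\frac{8K}{N}\leq\frac{n}{25N(N+2)},
\]
where the second inequality uses $N\geq2$.
Second, the positive eigenvalues sum to at most the total magnitude of the negative ones, which implies
\[
\sum_i\lambda_i^2\leq16\|R\|\sum_i|\lambda_i|\leq512K\|R\|^2.
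\]
By the first consequence, Lemma~\ref{lem.curvature} applies with $f=R$.
Combining it with the second gives
\[
700K\|R\|^2\leq\frac{7n}{N(N+2)}\|R\|^2\leq\sum_i\lambda_i^2\leq512K\|R\|^2.
\]
Hence $R=0$.
\smartqed
\end{proof}

\section{Morse theory}
\label{sec.morse}

Let $\operatorname{D}(d,n)\subseteq\Sp(d,n)$ denote the set of $2$-designs.
For unit norm tight frames, connectedness of the corresponding set was the frame homotopy conjecture, which was proved in~\cite{CahillMS:17}, and convergence of gradient flow from generic initializations was proved in~\cite{MixonNSV:21}.
The index bound delivers analogs of both results.

\begin{theorem}
\label{thm.morse}
Take an integer $k\geq0$ and $n\geq100N(N+2)(M+k)$.
\begin{itemize}
\item[(a)]
For almost every initialization in $\Sp(d,n)$, the gradient flow of $\FP_2$ converges to a $2$-design.
\item[(b)]
The pair $(\Sp(d,n),\operatorname{D}(d,n))$ is $k$-connected.
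\end{itemize}
In particular, if $n\geq200N(N+2)M$, then $\operatorname{D}(d,n)$ is path connected, and its homotopy groups vanish in degrees $1,\ldots,N-2$.
\end{theorem}

Here and below, gradient flow means the flow of the \textit{negative} Riemannian gradient.
We use two standard facts about dynamics.

\begin{proposition}[{\L}ojasiewicz~\cite{Lojasiewicz:84}; see also~\cite{Lerman:05}]
\label{prop.loj}
Let $E$ be a real analytic function with minimum value $0$ on a compact real analytic Riemannian manifold.
Then $E$ has finitely many critical values, and every trajectory of its gradient flow converges to a critical point.
If $(0,a]$ contains no critical value, then the flow deformation retracts $\{E\leq a\}$ onto $\{E=0\}$.
\end{proposition}

\begin{proposition}[see~\cite{LeePPSJR:19}]
\label{prop.saddle}
Let $g$ be a smooth diffeomorphism of a compact manifold, and call a fixed point unstable if the derivative of $g$ there has an eigenvalue of modulus greater than $1$.
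The set of points whose iterates converge to an unstable fixed point has measure zero.
\end{proposition}

\begin{proof}[of Theorem~\ref{thm.morse}]
By Theorem~\ref{thm.index}, every critical point of $E$ outside $\operatorname{D}(d,n)$ has index at least $k+1$.
In particular, the minimum value of $E$ is $0$.

(a)
Every trajectory converges to a critical point.
Each critical point outside $\operatorname{D}(d,n)$ is an unstable fixed point of the time-one map of the flow, and so Proposition~\ref{prop.saddle} applies.

(b)
Choose $a>0$ so that $(0,3a]$ contains no critical value of $E$.
By Proposition~\ref{prop.loj}, $\{E\leq a\}$ deformation retracts onto $\operatorname{D}(d,n)$.
Choose a smooth function $\tilde E$ that agrees with $E$ on $\{E\leq2a\}$, is $C^2$-close to $E$, and has only nondegenerate critical points on $\{E\geq a\}$.
The set of critical points of $E$ in $\{E\geq a\}$ is compact, and having at least $k+1$ negative eigenvalues is an open condition on the Hessian.
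Thus, if $\tilde E$ is close enough to $E$, then $\{\tilde E\leq a\}=\{E\leq a\}$, and every critical point of $\tilde E$ outside this set has index at least $k+1$.
By Morse theory~\cite[\S3]{Milnor:63}, $\Sp(d,n)$ is obtained up to homotopy from $\{E\leq a\}$ by attaching cells of dimension at least $k+1$.
This proves (b).

For the last claim, take $k=N-1\leq M$.
Then the inclusion of $\operatorname{D}(d,n)$ induces bijections on $\pi_0,\ldots,\pi_{N-2}$, and these are trivial for $\Sp(d,n)$, which is a product of $(N-1)$-spheres.
\smartqed
\end{proof}

\section{Random perturbations and gradient flow}
\label{sec.flow}

We return to arbitrary $t$.
Given $Z\in\Sp(d,n)$ and $\delta\in(0,1]$, the \textbf{$\delta$-perturbation} of $Z$ is the random matrix $Z'\in\Sp(d,n)$ with columns
\[
z_j':=\frac{z_j+\delta g_j}{\|z_j+\delta g_j\|},
\]
where $g_1,\ldots,g_n$ are independent standard Gaussian vectors in $\mathbb{R}^N$.
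The following result shows that a single perturbation frees local optimization from any trap.

\begin{theorem}
\label{thm.shake}
Take $t\geq1$, $\delta\in(0,1]$ and $n\geq(60tN/\delta^2)^{8t}$.
Suppose $Z\in\Sp(d,n)$ satisfies $\FP_t(Z)\leq n^2w+n$, as every second-order critical point does.
With probability at least $1-3n^{-1/4}$, the gradient flow of $\FP_t$ from the $\delta$-perturbation $Z'$ converges to a $t$-design $Y$ with $\max_j\|y_j-z_j'\|\leq\delta$.
\end{theorem}

The assertion about second-order critical points follows from Theorem~\ref{thm.excess}, since $M\leq N^{2t}$.
We will show that perturbing keeps the residual small and makes its derivative quantitatively surjective.

\begin{lemma}
\label{lem.residual}
The $\delta$-perturbation satisfies $\mathbb{E}\|R(Z')\|^2\leq\|R(Z)\|^2+n$.
\end{lemma}

\begin{proof}
For a continuous function $f$ on the sphere, let $(Pf)(z)$ be the expected value of $f$ at the perturbation of $z$.
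The operator $P$ commutes with $\operatorname{O}(N)$ and does not increase the sup norm, so it acts on each space of spherical harmonics by a scalar in $[-1,1]$.
It therefore maps $\mathcal{W}$ to itself and does not increase the Frobenius norm.
For $f\in\mathcal{W}$, \eqref{eq.quadrature} gives $\langle f,\mathbb{E}R(Z')\rangle=\langle Pf,R(Z)\rangle$, and so $\|\mathbb{E}R(Z')\|\leq\|R(Z)\|$.
The tensors $m(z_j')$ are independent with norm at most $1$, so their sum has total variance at most $n$.
\smartqed
\end{proof}

\begin{lemma}
\label{lem.smoothing}
Put $\beta:=(\delta^2/(60tN))^{2t}$.
Every $f\in\mathcal{W}$ and every $j$ satisfy
\[
\mathbb{E}\|\grad f(z_j')\|^2\geq2\beta\|f\|^2.
\]
\end{lemma}

\begin{proof}
Write $z':=z_j'$ and $x:=z_j+\delta g_j$, and take any $h\in\mathcal{V}$.
As a polynomial in $g_j$, $h(x)$ has degree $2t$ and leading tensor $\delta^{2t}h$.
Retaining only the top term of its Hermite expansion gives
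\[
\mathbb{E}h(x)^2\geq(2t)!\,\delta^{4t}\|h\|^2,
\]
while Gaussian hypercontractivity gives $(\mathbb{E}h(x)^4)^{1/4}\leq3^t(\mathbb{E}h(x)^2)^{1/2}$; see~\cite[Chapters~3 and~5]{Janson:97}.
Since $h(x)=\|x\|^{2t}h(z')$, H\"older's inequality gives
\[
\mathbb{E}h(x)^2
\leq\big(\mathbb{E}h(z')^2\big)^{1/2}\big(\mathbb{E}h(x)^4\big)^{1/4}\big(\mathbb{E}\|x\|^{8t}\big)^{1/4}.
\]
Moreover, $(\mathbb{E}\|x\|^{8t})^{1/(8t)}\leq1+\sqrt{N+8t}\leq2\sqrt{5tN}$.
Combining these bounds, we obtain
\begin{equation}
\label{eq.smoothing}
\mathbb{E}h(z')^2\geq\frac{\delta^{4t}\|h\|^2}{9^t(20tN)^{2t}}=\beta\|h\|^2.
\end{equation}

For $a<b$, let $\xi_{ab}$ be the infinitesimal rotation in the $(a,b)$ coordinate plane of $\mathbb{R}^N$.
These operators are skew-adjoint on $\mathcal{V}$, they satisfy $\sum_{a<b}\xi_{ab}^2=\Delta$, and $\sum_{a<b}(\xi_{ab}f)(z)^2=\|\grad f(z)\|^2$ on the sphere.
Summing~\eqref{eq.smoothing} over $h=\xi_{ab}f$ gives
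\[
\mathbb{E}\|\grad f(z')\|^2\geq-\beta\langle f,\Delta f\rangle,
\]
and the result follows from~\eqref{eq.gap}.
\smartqed
\end{proof}

To make this bound uniform in $f$, we use the matrix Chernoff inequality.

\begin{proposition}[Tropp~\cite{Tropp:12}]
\label{prop.chernoff}
Let $Q_1,\ldots,Q_n$ be independent random positive semidefinite $M\times M$ matrices with $\|Q_j\|_{\mathrm{op}}\leq L$ and $\sum_j\mathbb{E}Q_j\succeq\mu I$.
Then $\sum_jQ_j\succeq\frac\mu2I$ with probability at least $1-Me^{-\mu/(8L)}$.
\end{proposition}

\begin{proof}[of Theorem~\ref{thm.shake}]
The hypothesis on $n$ says that $\beta\geq n^{-1/4}$.
It also implies that $M\leq n^{1/4}$, $32t^2<n^{1/8}$, and $8tn^{-1/8}\leq\delta$.

By~\eqref{eq.energy}, $\|R(Z)\|^2\leq n$.
Then Lemma~\ref{lem.residual} and Markov's inequality give
\begin{equation}
\label{eq.event one}
\|R(Z')\|\leq n^{5/8}
\end{equation}
outside an event of probability $2n^{-1/4}$.
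Next, on the sphere we have
\[
\grad f(z)=2t\big(f(z,\ldots,z,\cdot)-f(z)z\big).
\]
Hence $\|\grad f(z)\|\leq2t\|f\|$, and $z\mapsto\grad f(z)$ is $8t^2\|f\|$-Lipschitz as a map into $\mathbb{R}^N$.
Apply Proposition~\ref{prop.chernoff} to the quadratic forms $f\mapsto\|\grad f(z_j')\|^2$ on $\mathcal{W}$, with $L=4t^2$ and $\mu=2n^{3/4}$, as Lemma~\ref{lem.smoothing} permits.
Writing $\gamma:=n^{3/8}$, we find that
\begin{equation}
\label{eq.event two}
\sum_{j=1}^n\|\grad f(z_j')\|^2\geq\gamma^2\|f\|^2
\qquad\text{for every }f\in\mathcal{W}
\end{equation}
outside an event of probability $M\exp(-n^{3/4}/(16t^2))\leq n^{-1/4}$.

Assume~\eqref{eq.event one} and~\eqref{eq.event two}, and let $\mathcal{B}$ be the set of $X\in\Sp(d,n)$ with $\|X-Z'\|_F\leq\gamma/(16t^2)$.
By the Lipschitz bound, \eqref{eq.event two} holds throughout $\mathcal{B}$ with $\gamma/2$ in place of $\gamma$.
Taking $f=R(X)$ and using Lemma~\ref{lem.variations}, we get
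\[
\|\grad E(X)\|_F\geq\gamma\|R(X)\|
\qquad\text{for every }X\in\mathcal{B}.
\]
The gradient flow of $E$ is a reparametrization of that of $\FP_t$.
Let $X(\tau)$ be its trajectory from $Z'$, and put $r(\tau):=\|R(X(\tau))\|$.
If $r(0)=0$, there is nothing to prove.
Otherwise, as long as $X(\tau)\in\mathcal{B}$,
\[
-r'=\frac{\|\grad E(X)\|_F^2}{2r}\geq\frac\gamma2\|X'\|_F\geq\frac{\gamma^2}{2}r.
\]
The first inequality bounds the length of this part of the trajectory by $2n^{5/8}/\gamma$, which is less than $\gamma/(16t^2)$.
Thus, the trajectory never leaves $\mathcal{B}$, and it converges to some $Y$.
The second inequality gives $r(\tau)\leq n^{5/8}e^{-\gamma^2\tau/2}$, and so $Y$ is a $t$-design.
Finally, each column moves with speed at most $4t\,r(\tau)$, and so it travels at most $8tn^{5/8}/\gamma^2=8tn^{-1/8}\leq\delta$.
\smartqed
\end{proof}

\begin{proof}[of Theorem~\ref{thm.all t}]
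Apply Theorem~\ref{thm.shake} with $\delta^2:=60tN\,n^{-1/(8t)}\leq1$.
By Gaussian concentration and a union bound, $\max_j\|g_j\|\leq\sqrt N+2\sqrt{\log n}$ with probability at least $1-1/n$.
With positive probability, this bound and the conclusion of Theorem~\ref{thm.shake} hold simultaneously.
Since $\|z_j'-z_j\|\leq2\delta\|g_j\|$, we then have
\[
\max_j\|y_j-z_j\|
\leq\delta\big(1+2\sqrt N+4\sqrt{\log n}\big)
\leq5\delta\sqrt{N+\log n},
\]
and $5\sqrt{60}<40$.
\smartqed
\end{proof}

We close by locating the obstacle to an exact theorem for all $t$.
The argument in Section~\ref{sec.curvature} applies to any order for which some version of Lemma~\ref{lem.curvature} holds, but that lemma can fail.
The minimal vectors of the Leech lattice form a spherical $11$-design~\cite{DelsarteGS:77}, and so the $98{,}280$ lines they span give a projective $5$-design in $\mathbb{R}^{24}$.
Requiring a polynomial to have zero gradient and Hessian along all of these lines imposes at most
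\[
98{,}280\cdot(23+276)=29{,}385{,}720
\]
linear conditions, whereas $M=\binom{33}{10}-1=92{,}561{,}039$.
Hence some nonzero $f\in\mathcal{W}$ is flat to second order at every vector of this design, and repeating the vectors makes $n$ as large as we like.
This does not produce a spurious local minimizer, since $f$ would also have to be the residual.
It remains open whether, for each $t\geq3$ and each $d$, the potential $\FP_t$ is free of spurious local minimizers once $n$ is sufficiently large.

\begin{thebibliography}{99}

\bibitem{BenedettoF:03}
J.~J.\ Benedetto, M.\ Fickus,
Finite normalized tight frames,
Adv.\ Comput.\ Math.\ 18 (2003) 357--385.

\bibitem{BilykGMPV:21}
D.\ Bilyk, A.\ Glazyrin, R.\ Matzke, J.\ Park, O.\ Vlasiuk,
Energy on spheres and discreteness of minimizing measures,
J.\ Funct.\ Anal.\ 280 (2021), arXiv:1908.10354.

\bibitem{BondarenkoRV:13}
A.\ Bondarenko, D.\ Radchenko, M.\ Viazovska,
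Optimal asymptotic bounds for spherical designs,
Ann.\ of Math.\ 178 (2013) 443--452.

\bibitem{BoumalVB:16}
N.\ Boumal, V.\ Voroninski, A.~S.\ Bandeira,
The non-convex Burer--Monteiro approach works on smooth semidefinite programs,
NIPS 2016.

\bibitem{CahillMS:17}
J.\ Cahill, D.~G.\ Mixon, N.\ Strawn,
Connectivity and irreducibility of algebraic varieties of finite unit norm tight frames,
SIAM J.\ Appl.\ Algebra Geom.\ 1 (2017) 38--72.

\bibitem{DelsarteGS:77}
P.\ Delsarte, J.~M.\ Goethals, J.~J.\ Seidel,
Spherical codes and designs,
Geom.\ Dedicata 6 (1977) 363--388.

\bibitem{HughesW:21}
D.\ Hughes, S.\ Waldron,
Spherical $(t,t)$-designs with a small number of vectors,
Linear Algebra Appl.\ 608 (2021) 84--106.

\bibitem{Janson:97}
S.\ Janson,
Gaussian Hilbert Spaces,
Cambridge University Press, 1997.

\bibitem{Kane:15}
D.~M.\ Kane,
Small designs for path-connected spaces and path-connected homogeneous spaces,
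Trans.\ Amer.\ Math.\ Soc.\ 367 (2015), arXiv:1112.4900.

\bibitem{KlappeneckerR:05}
A.\ Klappenecker, M.\ R\"otteler,
Mutually unbiased bases are complex projective $2$-designs,
ISIT 2005.

\bibitem{KwokLLR:18}
T.~C.\ Kwok, L.~C.\ Lau, Y.~T.\ Lee, A.\ Ramachandran,
The Paulsen problem, continuous operator scaling, and smoothed analysis,
STOC 2018.

\bibitem{LeePPSJR:19}
J.~D.\ Lee, I.\ Panageas, G.\ Piliouras, M.\ Simchowitz, M.~I.\ Jordan, B.\ Recht,
First-order methods almost always avoid strict saddle points,
Math.\ Program.\ 176 (2019) 311--337.

\bibitem{Lerman:05}
E.\ Lerman,
Gradient flow of the norm squared of a moment map,
Enseign.\ Math.\ 51 (2005) 117--127.

\bibitem{Lojasiewicz:84}
S.\ {\L}ojasiewicz,
Sur les trajectoires du gradient d'une fonction analytique,
Seminari di Geometria 1982--1983, Universit\`a di Bologna, 1984, 115--117.

\bibitem{Milnor:63}
J.\ Milnor,
Morse Theory,
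Princeton University Press, 1963.

\bibitem{MixonNSV:21}
D.~G.\ Mixon, T.\ Needham, C.\ Shonkwiler, S.\ Villar,
Three proofs of the Benedetto--Fickus theorem,
arXiv:2112.02916.

\bibitem{NeedhamS:22}
T.\ Needham, C.\ Shonkwiler,
Fusion frame homotopy and tightening fusion frames by gradient descent,
arXiv:2208.11045.

\bibitem{OymakS:19}
S.\ Oymak, M.\ Soltanolkotabi,
Overparameterized nonlinear learning: Gradient descent takes the shortest path?,
ICML 2019.

\bibitem{RenesBSC:04}
J.~M.\ Renes, R.\ Blume-Kohout, A.~J.\ Scott, C.~M.\ Caves,
Symmetric informationally complete quantum measurements,
J.\ Math.\ Phys.\ 45 (2004) 2171--2180.

\bibitem{Scott:06}
A.~J.\ Scott,
Tight informationally complete quantum measurements,
J.\ Phys.\ A 39 (2006) 13507--13530.

\bibitem{SeymourZ:84}
P.~D.\ Seymour, T.\ Zaslavsky,
Averaging sets: A generalization of mean values and spherical designs,
Adv.\ Math.\ 52 (1984) 213--240.

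\bibitem{SloanW:09}
I.~H.\ Sloan, R.~S.\ Womersley,
A variational characterisation of spherical designs,
J.\ Approx.\ Theory 159 (2009) 308--318.

\bibitem{Tropp:12}
J.~A.\ Tropp,
User-friendly tail bounds for sums of random matrices,
Found.\ Comput.\ Math.\ 12 (2012) 389--434.

\bibitem{Waldron:18}
S.~F.~D.\ Waldron,
An Introduction to Finite Tight Frames,
Birkh\"auser, 2018.

\bibitem{Welch:74}
L.~R.\ Welch,
Lower bounds on the maximum cross correlation of signals,
IEEE Trans.\ Inform.\ Theory 20 (1974) 397--399.

\end{thebibliography}

\end{document}
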